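\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.0in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{remark}{\begin{trivlist}\item[\hskip\labelsep{\bfseries Remark.}]}{\end{trivlist}}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sech}{sech}
\newcommand{\eps}{\epsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}

\title[Cornered Einstein Metrics and Induced Gravity]{Existence and Induced Gravity for Cornered Asymptotically Hyperbolic Einstein Metrics}
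\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct cornered asymptotically hyperbolic Einstein metrics with totally umbilic finite boundary when the angle at the corner is close to $\pi$. The data are a nondegenerate Poincar\'e--Einstein filling $Y$ of the corner and a nondegenerate Poincar\'e--Einstein filling of the closed manifold obtained by attaching $Y$ to the conformal infinity. Neither needs to be close to hyperbolic space. As the angle tends to $\pi$, the rescaled finite boundary converges to $Y$, and to leading order it satisfies Einstein's equation with the holographic stress tensor as source. This establishes induced gravity on a Karch--Randall brane for the full nonlinear equations, in Riemannian signature and every bulk dimension at least four.
\end{abstract}

\maketitle

\section{Introduction}

The basic existence theorem for asymptotically hyperbolic Einstein metrics is due to Graham and Lee \cite{gl91}: every conformal class on the sphere near the round one is the conformal infinity of an Einstein metric on the ball. Biquard \cite{biq00} and Lee \cite{lee06} extended it to deformations of any Poincar\'e--Einstein metric that is \emph{nondegenerate}, in the sense that the gauged linearized Einstein operator has no $L^2$ kernel.

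If the conformal infinity $(M^n,[h])$ has a boundary $S$, the Einstein space needs a second, finite, boundary $Q$, which meets $M$ in a corner along $S$. These are the cornered asymptotically hyperbolic spaces of McKeown \cite{m16}. His normal form at the corner was designed for the problem of finding a metric $g$ with conformal infinity $[h]$ such that
\begin{equation}\label{prob}
\Ric(g)=-ng,\qquad K=\lambda g|_{TQ}.
\end{equation}
Here $K$ is the second fundamental form of $Q$ for the outward normal $\nu$, and $\lambda\in(-1,1)$ is a constant. The faces then meet at the angle $\theta_0=\cos^{-1}(-\lambda)$. Formal solutions at the corner were constructed in \cite{m17}.

The model solution is a warped product. If $(Y^n,g_Y)$ is Poincar\'e--Einstein, so that $\Ric(g_Y)=-(n-1)g_Y$, then
\begin{equation}\label{g0}
g_0=ds^2+\cosh^2(s)\,g_Y=\frac{d\theta^2+g_Y}{\sin^2\theta},\qquad \cos\theta=-\tanh s,
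\end{equation}
is Einstein, and the region $\{s\le t\}$ solves (\ref{prob}) with $\lambda=\tanh t$. This is the normal form of \cite{m16} with constant slice metrics. It requires $M$ to be conformal to $Y$.

In physics, (\ref{prob}) is the gravitational side of the AdS/BCFT correspondence \cite{tak11,ntu12}, and $Q$ is a Karch--Randall brane \cite{kr01}. The central prediction about these branes concerns the limit $\lambda\to1$, that is, $\theta_0\to\pi$. It says that $Q$ then obeys Einstein's equation in its own dimension, with a small source given by the stress tensor of the field theory dual to the bulk. This prediction underlies ``double holography'' \cite{ammz20}. To see what it means geometrically, put
\[
\eps=\sin\theta_0=\sqrt{1-\lambda^2},\qquad q=\eps^2g|_{TQ}.
\]
The Gauss equation gives $\Ric(q)+(n-1)q=-W(\cdot,\nu,\nu,\cdot)$, where $W$ is the Weyl tensor of $g$ \cite{sms00}. One therefore expects solutions of (\ref{prob}) to degenerate into a pair of Einstein manifolds, of dimensions $n$ and $n+1$. We prove that every nondegenerate pair arises in this way, and we prove the predicted equation on $Q$.

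A \emph{double filling} of $(M,[h])$ consists of two Poincar\'e--Einstein manifolds. The first, $(Y^n,g_Y)$, has conformal infinity $(S,[h|_{TS}])$. The second, $(X^{n+1},g_+)$, has as conformal infinity the closed manifold $N=M\cup_SY$, carrying $[h]$ on $M$ and $[g_Y]$ on $Y$. The glued structure is in general only Lipschitz across $S$, and Definition \ref{double} allows for this. The double filling is \emph{nondegenerate} if both metrics are. We show in Proposition \ref{normal} that near $Y$, in suitable coordinates,
\begin{equation}\label{stress}
g_+=ds^2+\cosh^2(s)\bigl(g_Y+\sech^n(s)\,\tau+\cdots\bigr),
\end{equation}
where $\tau$ is a trace-free, divergence-free tensor on $Y$. It is the formally undetermined term in the Fefferman--Graham expansion \cite{fg12}, known as the holographic stress tensor. In the statements below, $g_+$ is taken in these coordinates.

\begin{theorem}\label{exist}
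Let $n\ge3$, and let $(Y,g_Y;X,g_+)$ be a nondegenerate double filling of $(M^n,[h])$. Fix $0<\alpha<1/6$. For every $\lambda<1$ sufficiently close to $1$, there are a cornered space $X_\lambda\subset X$, with faces $M$ and $Q\approx Y$, and a solution $g_\lambda$ of (\ref{prob}) on $X_\lambda\setminus M$. The metric $g_\lambda$ is $C^{2,\alpha}$ up to $Q\setminus S$ and has a Lipschitz compactification with conformal infinity $[h]$. As $\lambda\to1$, the spaces $X_\lambda$ exhaust the interior of $X$, and
\[
\|g_\lambda-g_+\|_{C^{2,\alpha}(X_\lambda\setminus M,\,g_+)}\le C\eps^{n-2-2\alpha}.
\]
\end{theorem}

Let $\rho$ be a def\/ining function for $S$ in $Y$, and let $L_Y=\Delta_L+2(n-1)$, where $\Delta_L$ is the Lichnerowicz Laplacian of $g_Y$.

\begin{theorem}\label{induced}
The rescaled boundary metrics $q_\lambda=\eps^2g_\lambda|_{TQ}$ of Theorem \ref{exist} satisfy
\begin{equation}\label{qexp}
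q_\lambda=g_Y+n(n-2)\,\eps^{n-2}L_Y^{-1}\tau+O(\eps^{n-1-6\alpha})
\end{equation}
in $\rho\,C^2(Y,g_Y)$. Consequently, uniformly up to the corner,
\begin{equation}\label{semi}
\Ric(q_\lambda)+(n-1)q_\lambda=\frac{n(n-2)}{2}\,\eps^{n-2}\,\tau+O_{g_Y}(\rho\,\eps^{n-1-6\alpha}).
\end{equation}
\end{theorem}

Equation (\ref{semi}) is the semiclassical Einstein equation on the brane, with Newton constant proportional to $\eps^{n-2}$. When $\tau\ne0$ the boundary is not Einstein, so these solutions are not of the form (\ref{g0}).

The hypothesis is stable, and every nondegenerate Poincar\'e--Einstein manifold supplies examples.

\begin{corollary}\label{cor}
The conclusions of Theorems \ref{exist} and \ref{induced} hold, for a suitable double filling, in each of the following cases.
\begin{enumerate}[(a)]
\item The metric $h$ is sufficiently $C^2$-close to one that has a nondegenerate double filling.
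\item $M$ is the complement of a sufficiently small geodesic ball about any point of the smooth conformal infinity of a nondegenerate Poincar\'e--Einstein manifold of dimension $n+1\geq 4$.
\end{enumerate}
\end{corollary}

There are also examples in which $Y$ is large and has topology. If $g_Y$ is smoothly conformally compact and nonpositively curved, then (\ref{g0}) is a nonpositively curved filling of the double of $Y$. Both metrics are then nondegenerate by Koiso's argument (see \cite{lee06}), so (a) applies to all conformal classes on $M=Y$ near $[\rho^2g_Y]$.

For an example with $\tau\neq0$, let $X$ be a Riemannian Schwarzschild--anti-de Sitter space, so that $N=S^1\times S^{n-1}$. For $n=3$ it is nondegenerate for a range of masses \cite{cdk}. The product of $S^1$ with an open hemisphere is conformal to a hyperbolic manifold $\mathbb H^n/\mathbb Z$, which we take as $Y$. The theorems give a black hole in the bulk, with a brane that is deformed by the thermal stress tensor.

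Equation (\ref{semi}) was derived formally in \cite{gub01,dhss01}. The idea of cutting off a Poincar\'e--Einstein metric near an Einstein conformal infinity and then perturbing is due to Figueras and Wiseman \cite{fw11}, who used it formally and numerically for Ricci-flat branes. Special solutions with a non-Einstein brane are known explicitly for $n=3$ \cite{ehm00}, and others numerically \cite{ams20}. The local Lorentzian problem with umbilic boundary is treated in \cite{fs23}. We know of no earlier proof of existence for general data in the limit considered here. We do not address uniqueness or degenerate fillings.

The limit is singular. Changes of the metric on $Q$ that vary slowly solve the linearized problem up to errors of size $\eps^2$, so the implicit function theorem does not apply uniformly in the usual spaces. We construct a right inverse by hand, using two devices. First, a divergence-free tensor can be continued across $Q$, with no loss of derivatives, by transporting it along the geodesics that leave $Q$. This reduces the interior equation to the known theory on $X$. Second, the degenerate Neumann problem for the slow modes becomes a uniformly well-posed Dirichlet problem after one differentiation in $s$. The small eigenvalues are then accounted for exactly by $L_Y^{-1}$.

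The paper is organized as follows. In Section \ref{setup} we define double fillings and introduce spaces with separate weights at $M$ and $Y$. In Section \ref{nf} we prove the expansion (\ref{stress}), uniformly up to the corner. Section \ref{interior} treats the linearized equation in the interior, and Section \ref{boundary} treats the boundary condition. In Section \ref{proofs} we solve the nonlinear problem and prove the results above.

\section{Double Fillings}\label{setup}

Let $Z^{m+1}$, $m\ge2$, be a compact manifold with boundary. Fix a collar $[0,c)_x\times\partial Z$, and extend $x$ to a smooth defining function.

\begin{definition}\label{fill}
Let $\gamma$ be a Lipschitz metric on $\partial Z$. A smooth metric $g$ on the interior $\mathring Z$ \emph{fills} $\gamma$ if $\bar g=x^2g$ extends continuously to $Z$, equals $dx^2+\gamma$ along $\partial Z$, and satisfies
\begin{equation}\label{lip}
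|\partial^j\bar g|\le C_jx^{1-j}\qquad(j\ge1)
\end{equation}
in smooth charts of $Z$. It is a \emph{Poincar\'e--Einstein filling} if also $E(g):=\Ric(g)+mg=0$.
\end{definition}

Such a metric has bounded geometry and curvature $-1+O(x)$. Every $C^2$-conformally compact Einstein metric with smooth conformal infinity has this form after a diffeomorphism \cite{cdls05}.

For a symmetric $2$-tensor $v$ and a $1$-form $\omega$, let $\beta v=-\dv v+\frac12d\tr v$, and let $\delta^*\omega$ be the symmetric part of $\nabla\omega$. For any metric,
\[
\beta E(g)=0,\qquad 2\beta\delta^*=\nabla^*\nabla-\Ric .
\]
Hence, by the maximum principle, we have the following \emph{vanishing principle}: if $\Ric<0$, and $\omega$ solves $\beta\delta^*\omega=0$, tends to zero at infinity, and vanishes on the finite boundary if there is one, then $\omega=0$. At a metric with $E(g)=0$, put $L=\Delta_L+2m$ and $P=\nabla^*\nabla+m$. Then
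\begin{equation}\label{lin}
DE=\tfrac12L-\delta^*\beta,\qquad P=2\beta\delta^*,\qquad \beta L=P\beta .
\end{equation}
We call $g$ \emph{nondegenerate} if $L$ has no $L^2$ kernel.

H\"older spaces $C^{j,\alpha}$ are always the uniform ones, defined by unit balls of the complete metric. We use the following result of Lee \cite[Theorem C, Proposition D]{lee06}, as extended to the regularity (\ref{lip}) in \cite[Theorem 1.6]{ails}.

\begin{proposition}\label{fred}
If $g$ is a Poincar\'e--Einstein filling, $0<\sigma<m$, and $j\ge0$, then $L:x^\sigma C^{j+2,\alpha}\to x^\sigma C^{j,\alpha}$ is Fredholm of index zero, and its kernel is the $L^2$ kernel.
\end{proposition}

Since $\Delta x=(1-m)x+O(x^2)$, the function $\min(x,c)$ is superharmonic for small $c$. By Kato's inequality and exhaustion, $P$ and the scalar operators $-\Delta+c'$, $c'>0$, are isomorphisms $xC^{j+2,\alpha}\to xC^{j,\alpha}$ and $C^{j+2,\alpha}\to C^{j,\alpha}$.

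\begin{definition}\label{double}
Let $h$ be a smooth metric on a compact manifold $M^n$ with boundary $S$, and let $k=h|_{TS}$. A \emph{double filling} of $(M,[h])$ consists of
\begin{enumerate}[(i)]
\item a compact manifold $Y^n$ with boundary $S$ and defining function $\rho$, and a Poincar\'e--Einstein filling $g_Y$ of $k$ on it; and
\item a compact manifold $X^{n+1}$ with boundary $N=M\cup_SY$ and defining function $x$, and a Poincar\'e--Einstein filling $g_+$ on it of the metric $\gamma$ that equals $h$ on $M$ and $\rho^2g_Y$ on $Y$.
\end{enumerate}
Here $N$ is smoothed using a coordinate $y$ across $S$ such that $y=\rho$ on $Y$ and $h=dy^2+k$ along $S$. Thus $\gamma$ is Lipschitz.
\end{definition}

We next identify a neighborhood of $\mathring Y$ in $X$ with an end of the warped product. Put
\[
r=\sech s,\qquad T=\tanh s,\qquad\text{so that}\quad r'=-Tr,\quad T'=r^2,\quad g_0=ds^2+r^{-2}g_Y .
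\]
Let $\varphi$ be the flow of a smooth vector field on $Y$ that equals $\rho\partial_\rho$ near $S$. For $s_1$ large, the map
\[
(s,p)\mapsto\bigl(\rho(p)\,r,\ \varphi_{\log T}(p)\bigr)\in[0,c)_x\times N
\]
embeds $\cC=[s_1,\infty)\times\mathring Y$ in $\mathring X$. Near $S$ these are polar coordinates: $x=\rho r$ and $y=\rho T$. There
\[
x^2g_0=dx^2+dy^2+k+(\rho^2g_Y-d\rho^2-k),
\]
and the last term is $O(\rho)$ with $j$-th derivatives $O(\rho^{1-j})$. It follows that $x^2g_0$ satisfies (\ref{lip}) on $\cC$ and equals $dx^2+\gamma$ along $Y$. The same is true of $x^2g_+$, so
\begin{equation}\label{close}
|\nabla^j(g_+-g_0)|\le C_jx\quad\text{on }\cC .
\end{equation}

\subsection{Notation}
From now on $n\geq3$, and a nondegenerate double filling is fixed. Unmarked operators and norms are those of $g_+$, and the subscripts $0$ and $Y$ refer to $g_0$ and $g_Y$. A prime is a derivative in $s$. We extend $r$ by the constant $\sech s_1$ outside $\cC$, and set
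\[
\|v\|_{j,\sigma}=\sup_{p}\frac{\|v\|_{C^{j,\alpha}(B_1(p))}}{(xr^{\sigma-1})(p)} .
\]
On $\cC$ the weight is $\rho r^\sigma$. We write $v=O_\sigma$ if these norms are finite for all $j$. A family of tensors on $Y$ depending on $s$ is regarded as a tensor on $\cC$ with no $ds$ components. Note that for covariant rank $l$, its $g_0$-norm is $r^l$ times its $g_Y$-norm.

For large $t$, let
\[
\Omega=\mathring X\setminus\{s>t\},\qquad Q=\{s=t\},\qquad\lambda=\tanh t,\qquad\eps=\sech t .
\]
The closure of $\Omega$ in $X$ is the cornered space $X_\lambda$. We use the same norms on $\Omega$ and $Q$, which have bounded geometry uniformly in $t$. \emph{All constants are independent of $t$.}

\begin{lemma}\label{iso}
For $1\le\sigma<n$, the operator $L$ is an isomorphism between the spaces of tensors on $\mathring X$ defined by $\|\cdot\|_{j+2,\sigma}$ and $\|\cdot\|_{j,\sigma}$.
\end{lemma}

\begin{proof}
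The weight $w=xr^{\sigma-1}$ satisfies $cx^\sigma\le w\le Cx$, so $L$ is injective by Proposition \ref{fred}. By Schauder estimates and approximation, it suffices to prove $\sup|v|/w\le C\|Lv\|_{0,\sigma}$ when $v=L^{-1}f$ and $f$ has compact support. The supremum is finite, since $v=O(x^\sigma)$.

If the estimate fails, there are $v_i$ and points $p_i$ with $|v_i|\le w$, $|v_i(p_i)|\ge w(p_i)/2$, and $\|Lv_i\|_{0,\sigma}\to0$. If a subsequence of $p_i$ is bounded, we obtain a nonzero element of the kernel that is $O(x)$, which is impossible.

Otherwise, dilate a boundary chart about $p_i$ by $1/x(p_i)$. The metrics converge to the hyperbolic metric on a half-space $\{(z,\xi):z>0\}$, and a subsequence of $v_i/w(p_i)$ converges to some $v\ne0$ with $Lv=0$. If $r(p_i)$ stays away from zero, then $|v|\le Cz$. If $r(p_i)\to0$, then $w=x^\sigma\rho^{1-\sigma}$ near $p_i$ and $\rho/\rho(p_i)\to1$, so $|v|\le Cz^\sigma$. In either case $|v|\le Cz^a$ with $0<a<n$.

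On hyperbolic space, the Green kernel of $L$ is $O(e^{-bd})$ at distance $d\ge1$, for every $b<n$ \cite[Proposition 5.2]{lee06}. For the distance from a fixed point, $e^{-d}$ is comparable to $z/(1+z^2+|\xi|^2)$. Hence $z^ae^{-bd}$ is integrable when $b>\max(a,n-a)$. Apply the Green kernel to $L(\chi_Rv)$, where $\chi_R$ cuts off at distance $R$, and let $R\to\infty$. We obtain $v=0$, a contradiction.
\end{proof}

\section{Normal Form at the Einstein Face}\label{nf}

The expansion (\ref{stress}) is familiar over compact subsets of $\mathring Y$; see \cite{cdls05,bh14}, whose strategy we follow. We need it uniformly up to $S$.

\begin{proposition}\label{normal}
After $g_+$ is pulled back by a diffeomorphism that fixes $N$ and preserves Definition \ref{fill}, there is a symmetric tensor $\tau$ on $Y$ such that, for every $\sigma<n+1$,
\begin{equation}\label{expand}
e:=g_+-g_0=r^{n-2}\tau+O_\sigma\quad\text{on }\cC .
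\end{equation}
The tensor $\tau$ is trace-free and divergence-free, and $|\nabla_Y^j\tau|_Y\le C_j\rho$. The level sets of $s$ satisfy
\begin{equation}\label{defect}
K-Tg_+=-\tfrac n2r^{n-2}\tau+O_\sigma .
\end{equation}
\end{proposition}

\begin{proof}
We first fix the gauge. Let $g^\sharp$ equal $g_+$ outside $\{s>R\}$ and $g_0$ on $\{s\ge R+1\}$, with a cutoff in between. By (\ref{close}), $g^\sharp-g_+$ is $O_1$, and its unweighted norms tend to zero as $R\to\infty$. We seek a harmonic map $\Phi=\exp\xi$ from $(\mathring X,g^\sharp)$ to $(\mathring X,g_+)$. The tension of the identity is $O_1$ and is small in $C^{0,\alpha}$, and the linearized equation is a small perturbation of $P\xi=0$. For large $R$, the contraction principle gives a solution that is small in $C^{2,\alpha}$, and the iteration stays bounded in $xC^{2,\alpha}$. Elliptic regularity gives $\xi=O_1$. Thus $\Phi$ is a diffeomorphism and $\Phi^*g_+=g_++O_1$. After replacing $g_+$ by $\Phi^*g_+$, harmonicity says that $\beta_0e=0$ for large $s$. By (\ref{lin}), Einstein's equation there becomes
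\begin{equation}\label{eeq}
L_0e=\mathcal{Q}(e),
\end{equation}
where $\mathcal{Q}$ is natural and at least quadratic in $(e,\nabla e,\nabla^2e)$.

We next note a consequence of Lemma \ref{iso}: if $1\le\sigma\le\sigma'<n$, and $v=O_\sigma$ and $L_0v=O_{\sigma'}$ for large $s$, then $v=O_{\sigma'}$. Indeed, the coefficients of $L-L_0$ are $O(r)$. So the lemma, applied to $v$ times a cutoff in $s$, improves $\sigma$ to $\min(\sigma',\sigma+1)$, and we repeat. Applied to (\ref{eeq}), this gives $e=O_\sigma$ for all $\sigma<n$.

The same bound holds for derivatives along $Y$. Let $V_1,\dots,V_j$ be vector fields on $Y$ whose $g_Y$-covariant derivatives of all orders $\geq 0$ are bounded, and put $e_j=\cL_{V_1}\cdots\cL_{V_j}e$. Suppose that $n-1<\sigma<n$ and that all such tensors of order less than $j$ are $O_\sigma$. Then $e_j=O_{\sigma-1}$. The corresponding Lie derivatives of $g_0$ are bounded, with all their derivatives. So differentiating (\ref{eeq}) gives $L_0e_j=O_\sigma$, and hence $e_j=O_\sigma$.

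In a frame $\partial_s,\ r\mathbf{e}_i$, with $\mathbf{e}_i$ orthonormal for $g_Y$,
\[
L_0=-\partial_s^2-n\partial_s+\Lambda+rD .
\]
Here $D$ is an operator in $\partial_s$ and $\nabla_Y$ with bounded coefficients. The constant matrix $\Lambda$ is $0$ on trace-free tangential tensors, $n+1$ on mixed tensors, and $2n$ on the two remaining components \cite{gl91}. Thus $(-\partial_s^2-n\partial_s+\Lambda)e=O(\rho r^{\sigma+1})$, together with all derivatives by $\partial_s$ and $\nabla_Y$. The decaying solutions of the homogeneous equation are multiples of $e^{-ns}$ on the first summand and are $O(e^{-(n+1)s})$ on the others. Variation of constants gives (\ref{expand}), with $\tau$ trace-free and with a remainder estimate that is stable under $\nabla_Y$. Formula (\ref{defect}) follows.

Finally, the tensor $\Sigma=K-Tg_+$ satisfies the Codazzi equation $\dv\Sigma=d\tr\Sigma$ on each level set. Dividing by $r^n$ and letting $s\to\infty$ gives $\dv_Y\tau=0$.
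\end{proof}

\section{The Linearized Equation in the Interior}\label{interior}

We want to solve the linearized equation on $\Omega$ by means of $L^{-1}$ on $X$. To control the gauge on $Q$, we must extend tensors across $Q$ while keeping them divergence-free. We do this by writing the extension as the stress tensor of collisionless particles emitted from $Q$. The construction is related to Bogovski\u\i's solution of the divergence equation by integration along curves \cite{bog79}.

\begin{lemma}\label{extend}
Let $1\le\sigma\le n-\alpha$. There is a linear map that extends each symmetric tensor $B$ on $\Omega$ with $\dv B=0$ to a tensor $\widetilde B$ on $\mathring X$ with $\dv\widetilde B=0$ and $\|\widetilde B\|_{0,\sigma}\le C\|B\|_{0,\sigma}$. Divergences are taken in the sense of distributions.
\end{lemma}

\begin{proof}
For a unit vector $\xi$ based on $Q$, let $\psi(\xi)\ge0$ be a smooth function of the angle between $\xi$ and $\nu$, supported where the angle is at most $\pi/6$ and not identically zero. At each point of $Q$, the map
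\[
A\mapsto\int\psi(\xi)A(\xi,\xi)\,\xi\otimes\xi\,d\xi
\]
is a fixed positive definite operator on symmetric tensors, since a quadratic form that vanishes on an open cone is zero. Let $A$ be the preimage of $B|_Q$.

Consider a unit speed geodesic that leaves $Q$ in the support of $\psi$, and let $\xi^\perp$ be the component of its velocity along $Y$. For $g_0$, the quantity $|\xi^\perp|/r$ is conserved. For $g_+$, its derivative is $O(r^{n-1})$ by (\ref{expand}). A continuity argument shows that, for large $t$, along the whole geodesic
\begin{equation}\label{angle}
|\xi^\perp|\le\frac{2r}{3\eps},\qquad \dot s\ge\frac12,\qquad \dot s=1+O(r^2/\eps^2).
\end{equation}
So the geodesic never returns to $Q$, and it reaches level $s$ in time $s-t+O(1)$. Its projection to $Y$ has length $O(\eps)$, so $\rho$ changes by a bounded factor. The curvature is $-1+O(r)$, with integrable error. By the Jacobi equation, the differentials of the geodesic flow over this time and of its inverse are bounded by $Ce^{s-t}$, hence by $C\eps/r$.

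On the unit sphere bundle over $\{s\ge t\}$, define $\mathfrak f$ to be constant along these geodesics, with initial value $\psi(\xi)A(\xi,\xi)$, and to be zero elsewhere. Set
\[
\widetilde B(p)=\int_{S_pX}\mathfrak f(\xi)\,\xi\otimes\xi\,d\xi\qquad(s\ge t).
\]
Normalize $\|B\|_{0,\sigma}=1$, so that $|\mathfrak f|\le C\rho\eps^\sigma$. Take two unit vectors near level $s$, at distance $d\le c\,r/\eps$, one of which lies in the support of $\mathfrak f$. Their backward trajectories stay within $Cd\eps/r$ of each other and cross $Q$ transversally. Thus the local H\"older constant of $\mathfrak f$ is at most $C\rho\eps^\sigma(\eps/r)^\alpha$. By (\ref{angle}), the support of $\mathfrak f$ in each fiber has measure at most $C(r/\eps)^n$. Therefore
\[
\|\widetilde B\|_{C^{0,\alpha}(B_1(p)\cap\{s\geq t\})}\le C\rho\,\eps^\sigma(r/\eps)^{n-\alpha}\le C\rho r^\sigma .
\]

If $\omega$ is a test $1$-form supported in $\{s>t\}$, then $\int\langle\widetilde B,\nabla\omega\rangle$ is the integral of $\mathfrak f$ against the derivative of $\omega(\xi)$ along the geodesic flow. This vanishes by Liouville's theorem. By the choice of $A$, we have $\widetilde B=B$ on $Q$. The glued tensor is thus H\"older continuous and divergence-free on each side of $Q$, and so it is divergence-free everywhere.
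\end{proof}

\begin{proposition}\label{bulk}
Let $1\le\sigma\le n-\alpha$. There is a linear map $f\mapsto(v,\omega)$ such that
\[
DE(v)+\delta^*\omega=f\ \text{ on }\Omega,\qquad\omega|_Q=0,\qquad\|v\|_{2,\sigma}+\|\omega\|_{1,\sigma}\le C\|f\|_{0,\sigma}.
\]
Here $\omega|_Q=0$ refers to all components.
\end{proposition}

\begin{proof}
Normalize $\|f\|_{0,\sigma}=1$. Extend $f$ across $Q$ by reflection and a cutoff, and let $v_1=2L^{-1}f$. By (\ref{lin}), $DE(v_1)+\delta^*\beta v_1=f$.

Solve $P\omega_1=0$ on $\Omega$, with $\omega_1=\beta v_1$ on $Q$, by exhaustion. Kato's inequality and the barrier $\min(x,c)$ give $|\omega_1|\le C\eps^{\sigma-1}x$. Since $r\ge\eps$ on $\Omega$, boundary Schauder estimates give $\|\omega_1\|_{1,\sigma}\le C$.

The tensor $f_1=\delta^*\omega_1$ satisfies $\beta f_1=0$; that is, $f_1-\frac12(\tr f_1)g_+$ is divergence-free. By Lemma \ref{extend}, $f_1$ has an extension to $\mathring X$ with the same property. Let $v_2=2L^{-1}f_1$. Then $P\beta v_2=0$, so $\beta v_2=0$ and $DE(v_2)=f_1$. Take $v=v_1+v_2$ and $\omega=\beta v_1-\omega_1$.
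\end{proof}

\section{The Linearized Boundary Condition}\label{boundary}

Fix $0<\alpha<1/6$, and put
\[
\mu=2+\alpha,\qquad\mu'=3-2\alpha,\qquad\text{so that}\quad2<\mu<\mu'\le n-\alpha .
\]
For a tensor $b$ on $Y\approx Q$, write
\[
|b|_j=\|b/\rho\|_{C^{j,\alpha}(Y,g_Y)},\qquad[b]_j=|b|_j+\eps|b|_{j+1}.
\]
A unit ball in $Q$ has radius about $\eps$ for $g_Y$. For symmetric $2$-tensors, rescaling gives
\begin{equation}\label{scales}
C^{-1}[b]_0\le\|b\|_{1,\mu}\le C\eps^{-\alpha}[b]_0 .
\end{equation}

We first set up the nonlinear map. Let $\Sigma(g)=K-\lambda g|_{TQ}$. For a metric $q$ and a symmetric tensor $b$ on $Q$, put $b^*=b+\frac1{n-2}(\tr b)q$. Then $\beta b^*=d\tr b-\dv b$, so the Codazzi equation of an Einstein metric reads $\beta\Sigma^*=0$. For a $1$-form $\eta$ on $Q$, define
\[
\cD_q\eta=\delta_q^*\eta-\frac{\dv_q\eta}{2(n-1)}\,q,\qquad\text{so that}\quad(\cD_q\eta)^*=\delta_q^*\eta .
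\]
This is unchanged when $q$ is multiplied by a constant.

Let $s_2>s_1$ be large and independent of $t$; it is chosen in Lemma \ref{tt}. Let $\chi(s)$ vanish for $s\le s_2$ and equal $1$ for $s\ge s_2+1$. The space $\cH$ consists of quadruples $(\kappa,v,\omega,\eta)$. Here $\kappa$ is a family of symmetric tensors on $Y$, supported in $s_2\le s\le t$; $v$ is a symmetric tensor on $\Omega$; $\omega$ is a $1$-form on $\Omega$ that vanishes on $Q$; and $\eta$ is a $1$-form on $Q$. The norm is
\[
\|\kappa\|_{\mathrm{sl}}+\|v\|_{2,2}+\|\omega\|_{1,2}+[\eta]_1,\qquad
\|\kappa\|_{\mathrm{sl}}=\sum_{j=0}^2\|r^{-2-j}\nabla_Y^j\kappa\|_{0,0}+\|r^{-2}\kappa'\|_{1,2}.
\]
Thus the \emph{slow} part $\kappa$ has two bounded $g_Y$-derivatives, and $|\kappa'|_Y=O(\rho r^2)$. The $\cH$-norm controls $r^{-2}\kappa+v$ in $C^{2,\alpha}(\Omega)$. It also controls $\eps^2(r^{-2}\kappa+v)|_{TQ}$ in $\rho C^2(Y)$.

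Let $\cZ_\sigma$ be the space of pairs $(f,b)$ of symmetric tensors on $\Omega$ and $Q$, with norm $\|f\|_{0,\sigma}+\|b\|_{1,\sigma}$. Following DeTurck's idea, we add a gauge term to each equation and define
\[
\cF(\kappa,v,\omega,\eta)=\bigl(E(g)+\delta_g^*\omega,\ \Sigma(g)+\cD_{g|_{TQ}}\eta\bigr),\qquad g=g_++r^{-2}\kappa+v .
\]

\begin{lemma}\label{quad}
On a ball about $0\in\cH$ whose radius is independent of $t$, the map $\cF:\cH\to\cZ_2$ is smooth and $\|D^2\cF\|\le C$.
\end{lemma}

\begin{proof}
Consider first $g=g_0+r^{-2}\kappa=ds^2+r^{-2}\hat g$, where $\hat g=g_Y+\kappa$. Put $a=\frac12\hat g^{-1}\kappa'$. The Gauss, Codazzi, and Riccati equations give
\begin{equation}\label{adm}
\begin{aligned}
E(\partial_s,\partial_s)&=-\tr a'-2T\tr a-\tr a^2,\\
E(\partial_s,\cdot)|_{TY}&=\dv_{\hat g}a-d\tr a,\\
g^{-1}E|_{TY}&=r^2\hat g^{-1}\bigl(\Ric(\hat g)+(n-1)\hat g\bigr)-a'-nTa-(\tr a)(T+a),\\
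\Sigma&=\tfrac12\eps^{-2}\kappa' .
\end{aligned}
\end{equation}
Each term is bounded in $\cZ_2$ in terms of $\|\kappa\|_{\mathrm{sl}}$. Adding $e+v$ to the metric changes $E$ and $\Sigma$ by at most $C\|e+v\|_{2,2}$ in $\cZ_2$. Where $\kappa=0$, we compare with $g_+$ instead. The terms in $\omega$ and $\eta$ are bounded directly from the definition of the norms. Hence $\cF$ is uniformly bounded on a ball. The same bounds hold for complex perturbations, on which $\cF$ depends holomorphically, so Cauchy's estimates finish the proof.
\end{proof}

We now solve the linearized boundary condition on the warped product. The main case is that of transverse traceless data.

\begin{lemma}\label{tt}
Let $b$ be trace-free and divergence-free on $Y$. There is a family $\kappa$ on $s_2\le s\le t$, linear in $b$, such that
\[
DE_0(r^{-2}\kappa)=0,\qquad D\Sigma_0(r^{-2}\kappa)=b,\qquad\|\kappa\|_{\mathrm{sl}}\le C\|b\|_{1,\mu}.
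\]
If $b=\frac n2\eps^{n-2}\tau$, then
\begin{equation}\label{ktau}
\bigl|\kappa(t)-n(n-2)\eps^{n-2}L_Y^{-1}\tau\bigr|_2\le C\eps^{n-1-3\alpha}.
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{adm}), it suffices to find a trace-free, divergence-free family with
\begin{equation}\label{neu}
\kappa''+nT\kappa'-r^2L_Y\kappa=0,\qquad\kappa'(t)=2\eps^2b .
\end{equation}
We solve first for $U=\kappa'$. Define
\[
F=r^{-2}(U'+nTU),\qquad
\cM U=r^2(F'-L_YU)=U''+(n+2)TU'+(2nT^2+nr^2)U-r^2L_YU,
\]
and consider the Dirichlet problem
\[
\cM U=0,\qquad U(s_2)=0,\qquad U(t)=2\eps^2b .
\]
By Kato's inequality, $|U|_Y$ is a subsolution of the scalar operator
\[
\partial_s^2+(n+2)T\partial_s+r^2\Delta_Y+2n+Cr^2 .
\]
This operator multiplies $\rho r^\sigma$, and also $r^\sigma$, by $(\sigma-2)(\sigma-n)+O(r^2)$. Choose $s_2$ so large that this factor is negative and bounded away from zero for $\sigma=\mu,\mu'$ and $s\ge s_2$, and so that $e$ is small there. The maximum principle, exhaustion of $Y$, and Schauder estimates then solve the Dirichlet problem, also with a source. For $\sigma=\mu,\mu'$, the solution satisfies
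\begin{equation}\label{dir}
\|r^{-2}U\|_{1,\sigma}\le C\bigl(\|r^{-2}\cM U\|_{0,\sigma}+\|\eps^{-2}U(t)\|_{1,\sigma}\bigr).
\end{equation}
The barrier $r^\sigma$ gives uniqueness among solutions that tend to zero at $S$. The quantities $\tr U$ and $\beta_YU$ solve equations of the same type with zero boundary values, so they vanish.

Normalize $\|b\|_{1,\mu}=1$. Then $|F|_Y\le C\rho r^\alpha$, with the corresponding H\"older bound at scale $r$. Hence $|F(s)|_0\le C$ for every $s$. Define
\[
\kappa(s)=L_Y^{-1}F(s),
\]
using the nondegeneracy of $g_Y$ and Proposition \ref{fred} with weight $1<n-1$. Then $|\kappa(s)|_2\le C$, and $\kappa$ is trace-free and divergence-free. Since $F'=L_YU$, we have $\kappa'=U$. So (\ref{neu}) holds.

To bound $\|\kappa\|_{\mathrm{sl}}$, it remains to check H\"older continuity of $\nabla_Y^2\kappa$ in $s$. If $|s-\tilde s|\le1$, then (\ref{dir}) gives $|\kappa(s)-\kappa(\tilde s)|_1\le Cr|s-\tilde s|$. Interpolating with the bound on $|\cdot|_2$, we find that the norm of this difference in $\rho C^2(Y)$ is at most $C|s-\tilde s|^\alpha$.

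Finally, let $b=\frac n2\eps^{n-2}\tau$, and write $U=n\eps^{n-2}\chi r^2\tau+U_1$. Then $U_1$ has zero boundary values. Since $\cM(r^2\tau)=r^4\bigl((n-2)\tau-L_Y\tau\bigr)$, estimate (\ref{dir}) gives $\|r^{-2}U_1\|_{1,\mu'}\le C\eps^{n-2}$. Therefore
\[
\bigl|F(t)-n(n-2)\lambda\eps^{n-2}\tau\bigr|_0\le C\eps^{n-2}\eps^{\mu'-2-\alpha}.
\]
As $\lambda=1+O(\eps^2)$, this proves (\ref{ktau}).
\end{proof}

The trace of the boundary condition is handled by moving $Q$. This is the brane bending of \cite{gt00}.

\begin{lemma}\label{bend}
For each function $u$ on $Y$ there is a tensor $\phi=r^{-2}\kappa+v$ on $s_2\le s\le t$, linear in $u$, such that
\[
DE_0(\phi)=0,\qquad D\Sigma_0(\phi)=ug_Y-\nabla_Y^2u,\qquad\|\kappa\|_{\mathrm{sl}}+\|v\|_{2,2}\le C[u]_2 .
\]
\end{lemma}

\begin{proof}
Let $V$ be any vector field whose normal component on $Q$ is $u$. Then $\phi=\cL_Vg_0$ satisfies the first equation. Since $\Sigma(g_0)=0$, the formula for the variation of the second fundamental form gives
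\[
D\Sigma_0(\phi)=-\nabla^2u+(1-\lambda^2)u\,g_0|_{TQ}=-\nabla_Y^2u+ug_Y .
\]
It remains to choose $V$.

Let $\tilde u(s)$ be the mollification of $u$ at scale $r$ by an even kernel, using a uniform atlas of $(Y,g_Y)$ and a partition of unity. Taylor's theorem gives
\[
\|\tilde u'\|_{j,2}+\|\nabla_Y^2\tilde u\|_{j,2}\le C_j|u|_2,\qquad\|u-\tilde u(t)\|_{3,2}\le C[u]_2,
\]
the last norm being taken on $Q$. Put $V_1=\tilde u\,\partial_s+\frac12r^2\nabla_Y\tilde u$. With $\odot$ the symmetric product,
\[
\cL_{V_1}g_0=r^{-2}(2T\tilde u\,g_Y)+2\tilde u'\,ds^2+2\,ds\odot\bigl((1-T)d_Y\tilde u+\tfrac12d_Y\tilde u'\bigr)+\nabla_Y^2\tilde u .
\]
Take $\kappa=2T\tilde u\,g_Y$. The remaining terms are bounded in $\|\cdot\|_{2,2}$. So is $\cL_{V_2}g_0$, where $V_2=\zeta(s-t)(u-\tilde u(t))\partial_s$ and $\zeta$ is a cutoff supported in $[-1,1]$ with $\zeta(0)=1$. Take $V=V_1+V_2$.
\end{proof}

\begin{proposition}\label{inverse}
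For large $t$, the operator $D\cF(0)$ has a right inverse $\cR:\cZ_\mu\to\cH$ with $\|\cR\|\le C\eps^{-\alpha}$. Moreover, $\|\cR-\cR_0\|\le C\eps^{1-5\alpha}$, where $\cR_0$ is the operator constructed in the proof.
\end{proposition}

\begin{proof}
Let $(f,b)$ have norm one in $\cZ_\mu$. Apply Proposition \ref{bulk} to $f$ with $\sigma=\mu$, obtaining $(v_1,\omega_1)$. Then $b_1=b-D\Sigma(v_1)$ satisfies $\|b_1\|_{1,\mu}\le C$, and so $[b_1]_0\le C$ by (\ref{scales}).

We decompose $b_1$ on $(Y,g_Y)$ in the manner of York. Set
\[
\eta=2\beta_YL_Y^{-1}b_1^*,\qquad u=(n-\Delta_Y)^{-1}\tr(b_1-\cD_Y\eta),\qquad b_2=b_1-\cD_Y\eta-(ug_Y-\nabla_Y^2u).
\]
Then $[\eta]_1+[u]_2+[b_2]_0\le C$, and $b_2$ is trace-free. By (\ref{lin}), $\beta_Y\delta_Y^*\eta=\beta_Yb_1^*$. Since $\Ric(g_Y)=-(n-1)g_Y$, we also have $\beta_Y(ug_Y-\nabla_Y^2u)^*=0$. Hence $b_2$ is divergence-free. By (\ref{scales}), $\|b_2\|_{1,\mu}\le C\eps^{-\alpha}$.

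Apply Lemma \ref{tt} to $b_2$ and Lemma \ref{bend} to $u$. Add the results and multiply by $\chi$, obtaining $\phi=r^{-2}\kappa+v_2$ with $\|\kappa\|_{\mathrm{sl}}+\|v_2\|_{2,2}\le C\eps^{-\alpha}$. We have $DE_0(\phi)=0$ for $s\ge s_2+1$, and $D\Sigma_0(\phi)+\cD_Y\eta=b_1$. Since $e=O_n$, it follows that
\[
\|DE(\phi)\|_{0,n}+\bigl\|D\Sigma(\phi)+\cD_{g_+|_{TQ}}\eta-b_1\bigr\|_{1,n}\le C\eps^{-\alpha}.
\]

Finally, apply Proposition \ref{bulk} to $-DE(\phi)$ with the larger exponent $\sigma=\mu'$, obtaining $(v_3,\omega_3)$ with $\|v_3\|_{2,\mu'}+\|\omega_3\|_{1,\mu'}\le C\eps^{-\alpha}$. Define
\[
\cR_0(f,b)=(\kappa,\ v_1+v_2+v_3,\ \omega_1+\omega_3,\ \eta).
\]
Then $\|\cR_0\|\le C\eps^{-\alpha}$, and the interior equation holds exactly. The error on $Q$ is at most $C\eps^{-\alpha}$ in $\|\cdot\|_{1,\mu'}$. It is therefore at most $C\eps^{\mu'-\mu-\alpha}=C\eps^{1-4\alpha}$ in $\|\cdot\|_{1,\mu}$. A Neumann series completes the proof.
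\end{proof}

\section{Proofs of Theorems}\label{proofs}

\begin{proof}[Proof of Theorem \ref{exist}]
Let $z_0=(0,\frac n2\eps^{n-2}\tau)$. Since $\cF(0)=(0,\Sigma(g_+))$, formula (\ref{defect}) with $\sigma=n+1-\alpha$ gives
\begin{equation}\label{err}
\|z_0\|_{\cZ_\mu}\le C\eps^{n-2-\alpha},\qquad\|\cF(0)+z_0\|_{\cZ_\mu}\le C\eps^{n-1-2\alpha}.
\end{equation}
Write $\cF=\cF(0)+D\cF(0)+\cN$. The equation $\cF(\cR z)=0$ is equivalent to
\[
z=-\cF(0)-\cN(\cR z).
\]
On $\Omega$ we have $\|\cdot\|_{\cZ_\mu}\le C\eps^{-\alpha}\|\cdot\|_{\cZ_2}$. By Lemma \ref{quad} and Proposition \ref{inverse}, the map $z\mapsto\cN(\cR z)$ therefore has Lipschitz constant at most $C\eps^{-3\alpha}R$ on the ball of radius $R$ in $\cZ_\mu$, as long as $\eps^{-\alpha}R$ is small. Take $R$ to be a large fixed multiple of $\eps^{n-2-\alpha}$. Since $n-2-4\alpha>0$, we have a contraction for small $\eps$. Its fixed point satisfies
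\begin{equation}\label{fix}
\|\cR z\|_{\cH}\le C\eps^{n-2-2\alpha},\qquad\|z+\cF(0)\|_{\cZ_\mu}\le C\eps^{2n-4-5\alpha}.
\end{equation}
Write $\cR z=(\kappa,v,\omega,\eta)$, and let $g_\lambda=g_++r^{-2}\kappa+v$. The estimate in the theorem follows from (\ref{fix}).

It remains to show that the gauge terms vanish. The metrics $g_\lambda$ and $q_\lambda$ are $C^2$-close to $g_+$ and $g_Y$, so both have negative Ricci curvature. The Bianchi identity, applied to $E(g_\lambda)+\delta^*\omega=0$, gives $\beta\delta^*\omega=0$ weakly. By elliptic regularity this holds classically in the interior. Since $\omega=O(x)$ and $\omega|_Q=0$, the vanishing principle gives $\omega=0$. Thus $g_\lambda$ is Einstein.

Now $\Sigma(g_\lambda)=-\cD_{q_\lambda}\eta$, so the Codazzi equation on $Q$ reads $\beta_{q_\lambda}\delta^*_{q_\lambda}\eta=0$. Since $\eta=O(\rho)$, the vanishing principle on $(Q,q_\lambda)$ gives $\eta=0$. Thus $K=\lambda g_\lambda|_{TQ}$.

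Finally, $\rho\le x/\eps$ on $\Omega\cap\cC$. So $g_\lambda-g_+\in xC^{2,\alpha}$ for each fixed $\lambda$. Hence $x^2g_\lambda$ is Lipschitz on $X_\lambda$ and agrees with $x^2g_+$ along $M$.
\end{proof}

\begin{remark}
The metric $g_\lambda$ is smooth up to $Q\setminus S$ in harmonic coordinates. Near a point of $Q$, choose these with $x^0=0$ and $\nu x^i=0$ on $Q$ for $1\le i\le n$. Einstein's equation is then elliptic and diagonal to top order. The boundary conditions are $g^{0i}=0$, $\nu g^{00}=-2n\lambda g^{00}$, and $\nu g^{ij}=-2\lambda g^{ij}$, so the usual bootstrap applies. At $S$, a smooth compactification is impossible in general \cite{m17}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{induced}]
By (\ref{err}), (\ref{fix}), Proposition \ref{inverse}, and the inequality $2n-4\ge n-1$,
\[
\|\cR z-\cR_0z_0\|_{\cH}\le C\eps^{n-1-6\alpha}.
\]
The $\cH$-norm controls the rescaled boundary metric in $\rho C^2(Y)$. In that space, $\eps^2g_+|_{TQ}=g_Y+O(\eps^{n-1-\alpha})$ by (\ref{expand}). So it suffices to compute the contribution of $\cR_0z_0$.

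Since $\tau$ is trace-free and divergence-free, the construction of $\cR_0z_0$ has $v_1=0$, $\eta=0$, $u=0$, and $v_2=0$. The slow part on $Q$ is given by (\ref{ktau}). The last term satisfies $\|v_3\|_{2,\mu'}\le C\eps^{n-2-2\alpha}$, so it contributes at most
\[
C\eps^{n-2-2\alpha}\eps^{\mu'-2}=C\eps^{n-1-4\alpha}
\]
in $\rho C^2(Y)$. This proves (\ref{qexp}).

The tensor $L_Y^{-1}\tau$ is trace-free and divergence-free, so (\ref{lin}) gives $DE_Y(L_Y^{-1}\tau)=\frac12\tau$. The quadratic terms in $E(q_\lambda)$ are $O(\rho\,\eps^{2n-4})$. This proves (\ref{semi}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We first observe that the deformation argument of \cite{gl91,biq00,lee06} applies to Lipschitz data. Let $g$ be a nondegenerate Poincar\'e--Einstein filling of $\gamma$, and let $\tilde\gamma-\gamma$ have small Lipschitz norm $d$. Mollify $\tilde\gamma-\gamma$ at scale $x$, cut it off, and add it to $x^2g$. This gives a metric $g_1$ that fills $\tilde\gamma$, and $x^2(g_1-g)$ satisfies (\ref{lip}) with constants $O(d)$. The conformal transformation law for the Ricci tensor shows that $E(g_1)$ is $O(d)$ in $xC^{j,\alpha}$ for each $j$. By Proposition \ref{fred} and the contraction principle, the equation
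\[
E(g_1+v)+\delta^*_{g_1+v}\beta_{g_1}v=0
\]
has a solution of norm $O(d)$ in $xC^{2,\alpha}$. All derivatives of $v$ are $O(x)$ by elliptic regularity, and $\beta_{g_1}v=0$ by the vanishing principle. So $g_1+v$ is a Poincar\'e--Einstein filling of $\tilde\gamma$. It is nondegenerate because invertibility is an open condition, and its compactification is within $O(d)$ of $x^2g$ in the Lipschitz norm.

For (a), let $\tilde h$ be $C^2$-close to $h$. After a diffeomorphism of $M$ that is $C^2$-close to the identity, we may assume that $\tilde h=dy^2+\tilde k$ along $S$. Apply the observation to $g_Y$ and $\tilde k$. The new glued metric on $N$ is then Lipschitz-close to $\gamma$, and we apply the observation again to $g_+$.

For (b), let $(N,\gamma)$ be the conformal infinity, and let $Y$ be a geodesic ball of radius $d$. In normal coordinates dilated to the unit ball, $d^{-2}\gamma$ is within $O(d^2)$ of the Euclidean metric in $C^\infty$. Apply the observation to the hyperbolic ball, with $\rho=\frac12(1-|p|^2)$. This gives a nondegenerate filling $g_Y$ of the induced metric on $\partial Y$, for which $\rho^2g_Y$ is within $O(d^2)$ of the Euclidean metric in the Lipschitz norm. By Gauss's lemma, it agrees with $d^{-2}\gamma$ along $\partial Y$. After undoing the dilation, the glued metric differs from $\gamma$ by $O(d)$ in the Lipschitz norm. A second application of the observation gives a nondegenerate double filling.
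\end{proof}

\end{document}
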